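\documentclass{amsart}

\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Sum-product estimates in finite fields via pairwise independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the sum-product theorem of Hart, Iosevich and Solymosi, with the optimal constant, by expanding a single square. The same identity gives their theorem on $d$-fold products without Deligne's bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite subset $A$ of a field, write
$$ A+A=\{a+b: a,b \in A\}, \qquad A \cdot A=\{ab: a,b \in A\}.$$
Either set can be small. The integers $1,2,\dots,n$ have only $2n-1$ sums, and the integers $2,4,\dots,2^n$ have only $2n-1$ products. Erd\H os and Szemer\'edi \cite{ES} showed that for sets of integers the two cannot be small together: one of them has at least $c|A|^{1+\varepsilon}$ elements. Elekes \cite{El} obtained $\varepsilon=\frac14$ over the reals by observing that the grid $(A\cdot A)\times(A+A)$ has many rich lines.

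Bourgain, Katz and Tao \cite{BKT} proved the first such theorem in prime fields. Hart, Iosevich and Solymosi \cite{HIS} then gave explicit bounds for large subsets of an arbitrary finite field $\F_q$, using the estimates of Weil and Deligne for Kloosterman sums. Their bound for $A+A$ and $A\cdot A$ was sharpened by Garaev \cite{Ga} with additive characters, and the sharper bound was proved with eigenvalues by Vinh \cite{Vi} and Solymosi \cite{So}. Elementary proofs come from Cilleruelo's work on Sidon sets \cite{Ci} and from the proof of Vinh's incidence theorem by Murphy and Petridis \cite{MP1}. The recent Szemer\'edi--Trotter theorems \cite{Le,MX} go further for small sets, but their bounds involve the characteristic in place of $q$.

This note gives a shorter proof of the two sum-product theorems of \cite{HIS}. The first is the main theorem of that paper, here with constant $1$.

\begin{theorem} \label{main} Let $A$ be a non-empty subset of $\F_q$, and put $m_1=|A+A|$ and $m_2=|A\cdot A|$. Then
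\begin{equation} \label{mainineq} |A|^3 \leq q^{-1}m_1^2m_2|A|+q^{\frac12}m_1m_2. \end{equation}
Consequently, if $|A| \leq Cq^{\frac{7}{10}}$, then
$$ \max\{|A+A|,|A\cdot A|\} \geq c\,|A|^{\frac32}q^{-\frac14},$$
where $c>0$ depends only on $C$.
\end{theorem}

Neither coefficient in (\ref{mainineq}) can be lowered. For $A=\F_q$ the inequality reads $q^3\leq q^3+q^{5/2}$, and for a subfield with $n=\sqrt q$ elements it reads $n^3\leq n^2+n^3$. The proof passes through the stronger inequality (\ref{strong}) below, which is the bound of Garaev and Vinh.

\begin{theorem} \label{dfold} Let $A$ be a non-empty subset of $\F_q$, let $d\geq2$, and let $A^d$ be the set of products of $d$ elements of $A$. Put $m_1=|A+A|$ and $m_2=|A^d|$. Then
\begin{equation} \label{dineq} |A|^{2d} \leq (d-1)q^{-1}|A|^d m_1^d m_2+q^{\frac{d-1}{2}}|A|^{\frac d2}m_1^{\frac d2}m_2. \end{equation}
Consequently, if $|A|\leq Cq^{\frac{13}{21}}$, then
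$$ \max\{|A+A|,|A\cdot A\cdot A|\} \geq c\,|A|^{\frac95}q^{-\frac25},$$
where $c>0$ depends only on $C$.
\end{theorem}

This is \cite[Theorem 1.2]{HIS}. The constant there is unspecified, and it depends on $d$ through Deligne's estimate. Our proof also gives the following.

\begin{corollary} \label{smallsum} If $A\subset\F_q$ is non-empty, $d\geq2$ and $|A+A|\leq K|A|$, then
$$ |A^d| \geq \min\left\{\frac{q}{2(d-1)K},\ \frac{|A|^{2d-1}}{4(Kq)^{d-1}}\right\}.$$
\end{corollary}

Thus, for fixed $K$ and $d$, the set $A^d$ fills a positive proportion of the field once $|A|\geq q^{\frac12+\frac1{4d-2}}$. The threshold in \cite[Corollary 1.3]{HIS} is $q^{\frac12+\frac1{2d}}$. We do not treat the results of \cite{HIS} on products of difference sets or on incidences with hyperbolas.

The only tool is the identity below. It expresses the fact that the values of a random map $y\mapsto uy+v$ are pairwise independent.

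\begin{lemma} \label{square} For $S,Y\subset\F_q$, let $N(u,v)=|\{y\in Y: uy+v\in S\}|$. Then
$$ \sum_{u,v\in\F_q}\left(N(u,v)-\frac{|S||Y|}{q}\right)^2=|S||Y|\,(q-|S|).$$
\end{lemma}

The closest earlier proofs of Theorem \ref{main}, and the simplest we know, are those provided by \cite{Ci} and \cite{MP1}. Each has four steps:
\begin{enumerate}
\item count pairs to estimate a raw second moment;
\item use the first moment to convert this into a variance;
\item apply the Cauchy--Schwarz inequality to get an incidence theorem for two arbitrary sets;
\item apply that theorem to a form of Elekes's configuration.
\end{enumerate}
We keep the configuration and replace the first three steps by one observation. Since the point set is a Cartesian product, the mean can be subtracted from one factor \emph{before} anything is counted, and then every cross term is zero. Since every line of the configuration is rich, it remains only to discard squares. Sections \ref{secmain} and \ref{secsquare} together are the whole proof.

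The saving is in the route, and we claim no new principle: this is still a second moment argument. Lemma \ref{square} is the Cartesian product case of the variance computed in \cite[Lemma 1]{MP1}, which is traced there to \cite{BKT}. Its proof by pairwise independence is the standard one from two-point sampling \cite{CG}. Rich lines are counted by discarding terms of a variance in \cite{MP2}. The step (\ref{onestep}) towards Theorem \ref{dfold} is an asymmetric form of Garaev's estimate, for which see \cite[Theorem 3.1]{Ci}.

\section{Proof of Theorem \ref{main}} \label{secmain}

Put $n=|A|$, so that $n\leq m_1$ and $n\leq m_2$. Take $S=A+A$ and $Y=A\cdot A$ in Lemma \ref{square}, and write $\mu=m_1m_2/q$. With the convention $0^{-1}=0$, we have
$$ N(a^{-1},b)\geq n \quad\text{for all } a,b\in A.$$
Indeed, if $a\neq0$, the map $y\mapsto a^{-1}y+b$ sends the $n$ elements of $aA\subset Y$ into $A+b\subset S$. If $a=0$, it sends all of $Y$ to $b=a+b\in S$.

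If $n>\mu$, keeping only these $n^2$ terms in Lemma \ref{square} gives
$$ n^2(n-\mu)^2\leq qm_1m_2.$$
So $n(n-\mu)\leq\sqrt{qm_1m_2}$, and this is also true if $n\leq\mu$. Multiplying by $n$, we get
\begin{equation} \label{strong} n^3\leq q^{-1}m_1m_2n^2+n\sqrt{qm_1m_2}. \end{equation}
Since $n\leq m_1$ and $n\leq\sqrt{m_1m_2}$, this proves (\ref{mainineq}).

For the last assertion, one of the two terms on the right of (\ref{mainineq}) is at least $n^3/2$. Hence
$$ \max\{m_1,m_2\}\geq\tfrac12\min\left\{(qn^2)^{\frac13},\ n^{\frac32}q^{-\frac14}\right\}.$$
The ratio of the first entry to the second is $(q^{7/10}/n)^{5/6}\geq C^{-5/6}$. \qed

\section{Proof of Theorem \ref{dfold}}

Put $n=|A|$ and $p_k=|A^k|$, so that $n=p_1\leq p_2\leq\dots\leq p_d=m_2$. The $d-1$ ratios $p_{k+1}/p_k$ have product $m_2/n$. We may therefore fix $1\leq k\leq d-1$ with
$$ p_{k+1}/p_k\leq (m_2/n)^{\frac1{d-1}}.$$

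Take $S=A+A$ and $Y=A^{k+1}$ in Lemma \ref{square}. As in Section \ref{secmain}, we have $N(a^{-1},b)\geq n$ for all $a\in A^k$ and $b\in A$. (If $a=0$, then $0\in A$, so again $b\in S$.) Keeping these $np_k$ terms gives
\begin{equation} \label{onestep} n\leq\frac{m_1p_{k+1}}{q}+\left(\frac{qm_1p_{k+1}}{np_k}\right)^{\frac12}. \end{equation}
Dividing by $n$, we find that $1\leq\alpha+\beta$, where
$$ \alpha=\frac{m_1m_2}{qn},\qquad \beta=\left(\frac{qm_1}{n^3}\right)^{\frac12}\left(\frac{m_2}{n}\right)^{\frac1{2(d-1)}}.$$
If $\beta<1$, then $1-\beta^{d-1}\leq(d-1)(1-\beta)\leq(d-1)\alpha$. So $1\leq(d-1)\alpha+\beta^{d-1}$ for every value of $\beta$, that is,
\begin{equation} \label{dstrong} 1\leq(d-1)\frac{m_1m_2}{qn}+\left(\frac{qm_1}{n^3}\right)^{\frac{d-1}2}\left(\frac{m_2}{n}\right)^{\frac12}. \end{equation}
Multiplication by $n^{2d}$ turns this into
$$ n^{2d}\leq(d-1)q^{-1}n^{2d-1}m_1m_2+q^{\frac{d-1}2}n^{\frac d2+1}m_1^{\frac{d-1}2}m_2^{\frac12}.$$
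Using $n^{d-1}\leq m_1^{d-1}$ in the first term and $n\leq\sqrt{m_1m_2}$ in the second, we obtain (\ref{dineq}).

When $d=3$, one of the two terms on the right of (\ref{dineq}) is at least $n^6/2$. Hence
$$ \max\{m_1,m_2\}\geq\tfrac12\min\left\{(qn^3)^{\frac14},\ n^{\frac95}q^{-\frac25}\right\}.$$
The ratio of the first entry to the second is $(q^{13/21}/n)^{21/20}\geq C^{-21/20}$. \qed

\subsection{Proof of Corollary \ref{smallsum}} Replace $m_1$ by its upper bound $Kn$ in (\ref{dstrong}). One of the two terms is at least $\frac12$, and solving for $m_2$ in each case gives the two entries of the minimum. \qed

\section{Proof of Lemma \ref{square}} \label{secsquare}

Let $f=1_S-|S|/q$, so that $\sum_x f(x)=0$ and
$$ N(u,v)-\frac{|S||Y|}{q}=\sum_{y\in Y}f(uy+v).$$
Square this and sum over $u,v$. For $y\neq y'$, the map $(u,v)\mapsto(uy+v,uy'+v)$ is a bijection of $\F_q^2$, so the cross term indexed by $(y,y')$ is $\left(\sum_xf(x)\right)^2=0$. Each of the $|Y|$ diagonal terms is $q\sum_xf(x)^2=|S|(q-|S|)$. \qed

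\end{document}
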